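\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}

\title{Submodule membership for Ramsey structures\\ by a single colouring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be the automorphism group of an $\omega$-categorical Ramsey structure $M$, let $W$ be a sort in $M^{eq}$ and let $R$ be a commutative ring. Evans has shown that membership in a submodule of the permutation module $RW$ is determined by finitely many sums of coefficients over orbits. His proof uses Pontryagin duality and topological dynamics. We give a short, self-contained proof which applies the definition of the Ramsey property once, to an explicit colouring. It also bounds, independently of $R$, the number of translates needed to witness membership.
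\end{abstract}

\noindent\textit{Mathematics Subject Classification (2020)}: Primary 20B27; Secondary 05D10, 03C15.

\noindent\textit{Keywords}: Permutation modules; Ramsey classes; inhomogeneous linear equations.

\section{Introduction}

\subsection{Background and the membership problem}

Let $R$ be a commutative ring with $1$ and let a group $G$ act on a set $W$. The \textit{permutation module} $RW$ consists of the finite formal sums $x=\sum_w \alpha_w w$ with $\alpha_w\in R$, and $g\in G$ acts by $gx=\sum_w\alpha_w\, gw$. We write $\supp(x)$ for the set of $w$ with $\alpha_w\neq 0$. The \textit{membership problem} asks whether a given $x$ lies in the submodule $\langle v_1,\ldots,v_r\rangle_{RG}$ generated by given vectors $v_1,\ldots,v_r$.

When $G$ is the automorphism group of an $\omega$-categorical structure, these submodules have been studied in model theory \cite{CE} and in computer science \cite{BFKM,YBK}. Ghosh, Hofman and Lasota \cite{GHL} gave an algorithm for the membership problem over a pure set. Ghosh's thesis treats $(\Q;<)$, using the results of \cite{BFKM}, and contains that case of Theorem~\ref{main} below (we rely here on the account in \cite{E}). The general case is due to Evans \cite{E}.

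\subsection{Ramsey structures and the orbit-sum criterion}

Let $M$ be countable and $\omega$-categorical, $G=\Aut(M)$, and $W$ a sort in $M^{eq}$ (definitions are in Section~\ref{defs}). For finite $S\subseteq M^{eq}$, the pointwise stabiliser $G_{(S)}$ has finitely many orbits $O_1,\ldots,O_\ell$ on $W$. Adding up the coefficients on each orbit gives an $R$-linear map
\[
\Omega_S:RW\to R^\ell,\qquad
\sum_w\alpha_w w\ \mapsto\ \Big(\sum_{w\in O_1}\alpha_w,\ \ldots,\ \sum_{w\in O_\ell}\alpha_w\Big).
\]
Our purpose is to give a simpler proof of the following.

\begin{theorem}[Evans {\cite[Theorem 1.4]{E}}]\label{main}
Let $M$ be an $\omega$-categorical Ramsey structure, $G=\Aut(M)$, $W$ a sort in $M^{eq}$ and $R$ a commutative ring. Take $x,v_1,\ldots,v_r\in RW$, put $S=\supp(x)$, and let $v_1',\ldots,v_t'$ represent the finitely many $G_{(S)}$-orbits on $Gv_1\cup\cdots\cup Gv_r$. Then
\[
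x\in\langle v_1,\ldots,v_r\rangle_{RG}
\iff
\Omega_S(x)\in\langle\Omega_S(v_1'),\ldots,\Omega_S(v_t')\rangle_R .
\]
\end{theorem}

We also recover the accompanying separation result.

\begin{corollary}[{\cite[Corollary 1.5]{E}}]\label{sep}
With $M,G,W$ as above, let $F$ be a field and $Y$ an $FG$-submodule of $FW$. If $x\in FW\setminus Y$ has support $S$, then some $G_{(S)}$-invariant linear functional on $FW$ vanishes on $Y$ but not at $x$.
\end{corollary}

The proof in \cite{E} starts with a character separating $x$ from the submodule and replaces it by a $G_{(S)}$-invariant one. This is found as a fixed point in a compact subset of the Pontryagin dual of $RW$. Its existence comes from two theorems: that $G$ is extremely amenable (Kechris, Pestov and Todor\v{c}evi\'c \cite{KPT}), and that extreme amenability passes to open subgroups (Bodirsky, Pinsker and Tsankov \cite[Lemma~13]{BPT}).

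We keep the first step, separation by a character, but we never construct an invariant character. The equation $\Omega_S(x)=\Omega_S(y)$ expresses $x-y$ as a sum of finitely many differences, and it is enough to make a character \textit{small} on one simultaneous translate of these. A single colouring does this. Moreover, we use a separate character for each translate of $x$. This lets us apply the Ramsey property of $M$ itself, without transferring it to $G_{(S)}$. The proof therefore needs no duality theory, no compactness and neither of the two theorems above. The one fact about abelian groups which it uses is proved in Lemma~\ref{char}.

\begin{remarks}
The type of colouring we use is classical in the study of inhomogeneous linear equations, which goes back to Rado \cite{R}. The closest result is that of Straus \cite{S}: if $b\neq0$ in an abelian group, then the group has a colouring, with a number of colours depending only on $n$, for which $\sum_{i=1}^n(x_i-y_i)=b$ has no solution with each $x_i$ coloured like $y_i$. Our estimate with arcs of the circle is the standard argument for results of this kind. Colouring by a tuple of values of a separating homomorphism also appears in Leader and Russell \cite{LR}. A proof without topology that naming constants preserves the Ramsey property, due to Soki\'c, is given in \cite{B}; our varying character takes the place of that result. What is contributed here is the reduction of Theorem~\ref{main} to one such colouring.
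\end{remarks}

\subsection{Definitions and notation}\label{defs}

\subsubsection{Model theory}

Structures are countable and locally finite, that is, each finite subset lies in a finite substructure. (Local finiteness follows from $\omega$-categoricity.) A \textit{sort in $M^{eq}$} is the quotient of a $\emptyset$-definable set of tuples by a $\emptyset$-definable equivalence relation, or a finite union of such quotients. An automorphism which fixes a tuple also fixes its class. So for any $w_1,\ldots,w_n\in W$ there is a finite substructure $A$ of $M$ such that $G_{(A)}$ fixes every $w_i$. The finiteness of $\ell$ and $t$ above comes from the Ryll-Nardzewski theorem.

\subsubsection{Ramsey structures}

For finite structures $A\subseteq B$ and $C$, the notation $C\to(B)^A_k$ means that, however the copies of $A$ in $C$ are coloured with $k$ colours, some copy of $B$ in $C$ has all its copies of $A$ of one colour. As in \cite{E}, we call $M$ a \textit{Ramsey structure} if it has the following three properties.
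\begin{itemize}
\item \textit{Homogeneity}: isomorphisms between finite substructures extend to automorphisms. Thus the copies in $M$ of a finite substructure $A$ are exactly the $gA$ with $g\in G$.
\item \textit{Rigidity}: finite substructures have no non-trivial automorphisms. Thus $gA=g'A$ implies $g^{-1}g'\in G_{(A)}$.
\item \textit{The Ramsey property}: for all finite substructures $A\subseteq B$ of $M$ and all $k\geq 1$, some finite substructure $C$ of $M$ satisfies $C\to(B)^A_k$.
\end{itemize}

\section{Characters and colourings}

\subsection{Separation by a character}

For $\tau\in\R/\Z$, let $\|\tau\|$ be the distance from a representative of $\tau$ to the nearest integer. This satisfies the triangle inequality. The following is standard.

\begin{lemma}\label{char}
Let $Y$ be a subgroup of an abelian group $V$ and let $z\in V\setminus Y$. Then there is a homomorphism $\chi:V\to\R/\Z$ with $\chi(Y)=0$ and $\|\chi(z)\|\geq 1/3$.
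\end{lemma}

\begin{proof}
Passing to $V/Y$, we may assume $Y=0$. Define $\chi$ on $\Z z$ by $\chi(z)=1/2$ if $z$ has infinite order, and by $\chi(z)=\lfloor m/2\rfloor/m$ if $z$ has order $m\geq 2$. In both cases $\|\chi(z)\|\geq1/3$.

Suppose $\chi$ is defined on a subgroup $U$ and $v\in V$. Write $\{j\in\Z: jv\in U\}=d\Z$ and choose $\tau\in\R/\Z$ with $d\tau=\chi(dv)$. Then $u+jv\mapsto\chi(u)+j\tau$ is a well-defined extension to $U+\Z v$. By Zorn's lemma, $\chi$ extends to $V$.
\end{proof}

\subsection{Proof of the main results}

We prove the criterion in its more general form, which is Theorem~2.8 of \cite{E}. Let $M,G,W,R$ be as in Theorem~\ref{main}.

\begin{theorem}\label{general}
Let $Y$ be a $G$-invariant additive subgroup of $RW$, let $S\subseteq M^{eq}$ be finite, and let $x\in RW$ be fixed by $G_{(S)}$. If $\Omega_S(x)=\Omega_S(y)$ for some $y\in Y$, then $x\in Y$.
\end{theorem}

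\begin{proof}
List $\supp(x)\cup\supp(y)$ as $w_1,\ldots,w_n$; we may assume $n\geq1$. Write $x-y=\sum_i u_i$ with $u_i\in Rw_i$. Pick a base point in each $G_{(S)}$-orbit on $W$, and let $h_i\in G_{(S)}$ move $w_i$ to the base point of its orbit. As $\Omega_S(x-y)=0$, we have $\sum_i h_iu_i=0$. Hence
\begin{equation}\label{diff}
x-y=\sum_{i=1}^n(u_i-h_iu_i),\qquad\text{and}\qquad h_ix=x\ \text{ for all } i.
\end{equation}
Choose finite substructures $A,B,C$ of $M$, in this order, so that
\[
G_{(A)}\text{ fixes every }w_i,\qquad
B\supseteq A\cup h_1A\cup\cdots\cup h_nA,\qquad
C\to(B)^A_{(3n)^n}.
\]

For each $z\in RW\setminus Y$, Lemma~\ref{char} provides an additive map $\chi_z:RW\to\R/\Z$ with $\chi_z(Y)=0$ and $\|\chi_z(z)\|\geq1/3$. For $z\in Y$ put $\chi_z=0$. Cut $\R/\Z$ into $3n$ half-open arcs of length $1/(3n)$, and colour each copy $gA$ of $A$ in $C$ by the $n$-tuple of arcs containing
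\[
\chi_{gx}(gu_1),\ \ldots,\ \chi_{gx}(gu_n).
\]
This is well defined: $G_{(A)}$ fixes $x$ and the $u_i$, so by rigidity $gA$ determines $gx$ and the $gu_i$.

There are $(3n)^n$ possible colours. So there is a copy $gB\subseteq C$ of $B$ in which all copies of $A$ have the same colour. Put $\chi=\chi_{gx}$ and compare the $i$-th entries of the colours of $gA$ and $gh_iA$. Since $gh_ix=gx$, both are computed with the same map $\chi$. Thus $\chi(gu_i)$ and $\chi(gh_iu_i)$ lie in the same arc. Now $gy\in Y$, so (\ref{diff}) gives
\[
\|\chi(gx)\|=\|\chi(gx-gy)\|\leq\sum_{i=1}^n\|\chi(gu_i)-\chi(gh_iu_i)\|<n\cdot\frac1{3n}=\frac13 .
\]
By the choice of $\chi_{gx}$, this forces $gx\in Y$. As $Y$ is $G$-invariant, $x\in Y$.
\end{proof}

The remaining deductions are linear algebra, as in \cite{E}.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $Y=\langle v_1,\ldots,v_r\rangle_{RG}$. This is the $R$-span of the vectors $hv_j'$ with $h\in G_{(S)}$ and $j\leq t$. Since $\Omega_S$ is $R$-linear and $\Omega_S(hv_j')=\Omega_S(v_j')$, we have
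\[
\Omega_S(Y)=\langle\Omega_S(v_1'),\ldots,\Omega_S(v_t')\rangle_R .
\]
If $x\in Y$, then $\Omega_S(x)\in\Omega_S(Y)$. The converse is Theorem~\ref{general}, which applies because $G_{(S)}$ fixes $x$ when $S=\supp(x)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{sep}]
By Theorem~\ref{general}, $\Omega_S(x)$ lies outside the subspace $\Omega_S(Y)$ of $F^\ell$. Choose a linear map $\lambda:F^\ell\to F$ which vanishes on this subspace but not at $\Omega_S(x)$. Then $\lambda\circ\Omega_S$ is the required functional.
\end{proof}

\section{A further result}

The colouring takes place inside the finite structure $C$, so it also shows where to find an expression for $x$ in terms of $y$.

\begin{proposition}\label{bound}
Let $M,G,W$ be as in Theorem~\ref{main} and let $n\geq1$. There is a number $N$, depending only on $M$, $W$ and $n$, with the following property. Suppose $R$ is a commutative ring and $x,y\in RW$ satisfy $|\supp(x)\cup\supp(y)|=n$ and $\Omega_S(x)=\Omega_S(y)$, where $S=\supp(x)$. Then $x$ is a linear combination, with integer coefficients, of at most $N$ elements of the orbit $Gy$.
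\end{proposition}

\begin{proof}
Choose $w_i,h_i,A,B,C$ as in the proof of Theorem~\ref{general}. Let $Y_0$ be the additive group generated by $\{gy: g\in G,\ gB\subseteq C\}$. As $G_{(B)}$ fixes $y$, rigidity shows that this set has at most one element for each copy of $B$ in $C$. Before its last sentence, the proof of Theorem~\ref{general} uses only that $Y$ is an additive subgroup containing this set. Applying it to $Y_0$, we get $gx\in Y_0$ for some $g\in G$. So $x\in g^{-1}Y_0$ is an integer combination of elements of $Gy$, whose number is at most the number of copies of $B$ in $C$.

The choice of $B$ and $C$ involves only the tuple $(w_1,\ldots,w_n)$ and the subset $S$ of its entries. By $\omega$-categoricity there are finitely many possibilities for these, up to the action of $G$. Translating $x$ and $y$ by the same element of $G$ affects neither the hypothesis nor the conclusion. So we may take $N$ to be the largest of the finitely many resulting bounds.
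\end{proof}

\begin{remarks}
(i) The proof of Theorem~\ref{general} evaluates finitely many maps $\chi_z$ at finitely many vectors. It is enough to define the maps on the group which these vectors generate, so Zorn's lemma can be replaced by finitely many extension steps.

(ii) That proof uses neither the multiplication of $R$ nor $\omega$-categoricity. It holds for any Ramsey structure and any abelian group of coefficients, provided $\Omega_S$ is given one coordinate for each of the (possibly infinitely many) $G_{(S)}$-orbits on $W$.
\end{remarks}

\end{document}
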